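\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{df}{Definition}

\newcommand{\gt}{\mathfrak}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\rr}{{\mathfrak r}}
\newcommand{\be}{{\mathfrak b}}
\newcommand{\ce}{{\mathfrak c}}
\newcommand{\de}{{\mathfrak d}}
\newcommand{\ef}{{\mathfrak f}}
\newcommand{\ka}{{\mathfrak k}}
\newcommand{\el}{{\mathfrak l}}
\newcommand{\me}{{\mathfrak m}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\te}{{\mathfrak t}}
\newcommand{\gS}{{\mathcal S}}
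\newcommand{\gZ}{{\mathcal Z}}
\newcommand{\bbk}{\Bbbk}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\esi}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\rk}{\mathrm{rk}\,}
\newcommand{\trdeg}{\mathrm{tr.deg}\,}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\GR}[2]{\mathsf{#1}_{#2}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Ranks of spherical splittings]{Gelfand--Tsetlin chains and the ranks of spherical splittings of reductive Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a reductive Lie algebra $\g$ of rank $\ell$ be the vector space direct sum of two spherical subalgebras $\h$ and $\rr$, and let $s_0$, $s_\infty$ be the ranks of $G/H$, $G/R$. Panyushev and Yakimova proved that $s_0+s_\infty\ge\ell$ and suggested that equality always holds. We show that it fails for some splitting of every simple Lie algebra other than $\gt{sl}_2$, and that $s_0+s_\infty$ can exceed $2\ell-3\sqrt{\ell}$. The two ranks are determined by a pair of reductive stabilisers, and we list all the pairs that occur if $\g$ is $\gt{sl}_n$ or exceptional. We also give an inductive classification of the spherical splittings with reductive $\h$ and $\rr$. They are built from the steps of Gelfand--Tsetlin chains, and for them the equality holds only if $\g$ is abelian.
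\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{}
We work over an algebraically closed field $\bbk$ of characteristic zero. Let $G$ be a connected reductive group, $\g$ its Lie algebra, and $\ell=\rk\g$. A {\it splitting\/} of $\g$ is a vector space decomposition $\g=\h\oplus\rr$ into two algebraic subalgebras. We write $H$ and $R$ for the corresponding connected subgroups.

A splitting represents the Lie--Poisson bracket on the symmetric algebra $\gS(\g)$ as a sum of two compatible linear brackets. They belong to the contractions $\h\ltimes(\g/\h)^{\sf ab}$ and $\rr\ltimes(\g/\rr)^{\sf ab}$. Panyushev and Yakimova \cite{bn,horo} applied the Lenard--Magri scheme to this pair. The resulting Poisson-commutative subalgebra of $\gS(\g)$ has the largest possible transcendence degree, $(\dim\g+\ell)/2$, whenever both $\h$ and $\rr$ are spherical. Such splittings are called {\it non-degenerate}.

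Finer properties of this subalgebra are studied in \cite{horo} by means of the numbers
\[
  s_0=\trdeg\bbk(\h^\perp)^H \quad\text{and}\quad s_\infty=\trdeg\bbk(\rr^\perp)^R ,
\]
where $\h^\perp,\rr^\perp\subset\g^*$ are the annihilators. In the non-degenerate case, these are the ranks of the spherical varieties $G/H$ and $G/R$, see \cite{kn90,p90} and \cite[Sect.\,3.2]{horo}. One always has $s_0+s_\infty\ge\ell$, and we call
\[
  \esi=s_0+s_\infty-\ell
\]
the {\it excess\/} of the splitting. By \cite{horo}, the condition $\esi=0$ has the following consequences:
\begin{itemize}
\item the splitting is non-degenerate;
\item both $\h^\perp$ and $\rr^\perp$ contain regular elements;
\item the Poisson-commutative subalgebra is a polynomial ring, provided that the Poisson centres of both contractions are.
\end{itemize}
In the remark closing \cite[Sect.\,3.2]{horo}, the authors suggest that $\esi=0$ for {\bf every} non-degenerate splitting. This holds in all the examples treated in \cite{bn,horo}.

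\subsection{}
In this article, we show that the suggested equality is false and determine how far from true it is. To a spherical subalgebra $\h$, one attaches a reductive subalgebra $\me(\h)\subset\h$, see Section~\ref{sect:prelim}. If $G/H$ is quasi-affine, this is a generic stabiliser for the action of $H$ on $\h^\perp$. The pair $(\me(\h),\me(\rr))$, taken up to isomorphism, is called the {\it type\/} of a non-degenerate splitting. It determines $s_0$ and $s_\infty$.

Let $\bb(\me)$ be the dimension of a Borel subalgebra of a reductive Lie algebra $\me$. A dimension count gives $\bb(\me(\h))+\bb(\me(\rr))=\ell$, cf.~\cite[Sect.\,3.2]{horo}. Our results are as follows.
\begin{enumerate}
\item Let $\g$ be simple. Then {\bf every} pair of reductive Lie algebras with simple ideals of type $\mathsf A$ that satisfies this one relation is the type of a non-degenerate splitting of $\g$. If $\g$ is $\gt{sl}_{\ell+1}$ or exceptional, then there are no other types (Theorem~\ref{thm:simple}).
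\item A reductive $\g$ has a non-degenerate splitting with $\esi>0$ if and only if $\g$ is neither abelian nor $\gt{sl}_2$ (Corollary~\ref{cl:fail}). For simple $\g$, the maximal excess is larger than $\ell-3\sqrt\ell$, and we find its exact value for $\gt{sl}_{\ell+1}$ and the exceptional algebras (Corollary~\ref{cl:max}).
\item The non-degenerate splittings with reductive $\h$ and $\rr$ are exactly those obtained from a splitting of a torus by iterating three kinds of elementary steps (Theorem~\ref{thm:red}). They exist only if all simple ideals of $\g$ are special linear or orthogonal, and they have $\esi>0$ unless $\g$ is abelian.
\end{enumerate}
For $\GR{B}{\ell}$, $\GR{C}{\ell}$, and $\GR{D}{\ell}$, we do not obtain a complete list of types, see Remark~\ref{rmk:open}.

The main construction, given in Section~\ref{sect:GT}, splits the direct sum of all terms of a Gelfand--Tsetlin chain into two alternating families of diagonals. Direct sums of the terms of such chains were used for another purpose, the construction of \'etale representations, in \cite{bgm}. To pass to simple Lie algebras, we use parabolic induction. This is a case of the triangular construction of Rota--Baxter operators, cf.~\cite{bg}. The classification in Section~\ref{sect:red} relies on theorems of Koszul \cite{koszul} and Kr\"amer \cite{kr76}.

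\section{Preliminaries on spherical subalgebras and splittings}
\label{sect:prelim}

Algebraic groups are considered up to isogeny. All subalgebras and homomorphisms are algebraic, and a subalgebra is {\it reductive\/} if the corresponding group is. The symbol $\dotplus$ denotes a direct sum of Lie algebras. If $\me$ is reductive, then $\nu(\me)$ is the number of its positive roots, so that $\bb(\me)=\nu(\me)+\rk\me$.

\subsection{The stabiliser $\me(\h)$}
Recall that $\h\subset\g$ is {\it spherical\/} if $\be+\h=\g$ for some Borel subalgebra $\be$. Such Borel subalgebras form a single $H$-orbit. Fix one of them, with group $B$. Then $BH$ is open in $G$, and
\[
  P=\{g\in G\mid gBH=BH\}
\]
is a parabolic subgroup containing $B$. Let $P^u$ be its unipotent radical. We need the local structure theorem in the following form.

\begin{thm}[{\cite{blv}, see also \cite[\S\,4]{tim}}] \label{thm:lst}
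There is a Levi subgroup $L\subset P$ such that $P\cap H=L\cap H\supset[L,L]$ and the natural map $P^u\times L/(L\cap H)\to BH/H$ is an isomorphism. The rank of $G/H$ equals the dimension of the torus $L/(L\cap H)$.
\end{thm}

Set $\me(\h)=\p\cap\h$. This is a reductive subalgebra, defined up to $H$-conjugacy. Its simple ideals are those of the Levi subalgebra $\el$. Since $\be\cap\el$ is a Borel subalgebra of $\el$ and $[\el,\el]\subset\me(\h)\subset\el$, we see that
\begin{equation} \label{eq:borel}
  \be\cap\h \ \text{ is a Borel subalgebra of } \me(\h).
\end{equation}
In particular, $\me(\h)=0$ if and only if $\h$ is complementary to a Borel subalgebra.

\subsection{The type and the excess}
The next statement is a version of the identities for generic stabilisers in \cite[Sect.\,3.2]{horo}.

\begin{prop} \label{prop:count}
For a non-degenerate splitting of type $(\me_0,\me_\infty)$, one has
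\begin{itemize}
\item[\sf (i)] $s_0=\ell-\rk\me_0$ \ and \ $s_\infty=\ell-\rk\me_\infty$;
\item[\sf (ii)] $\bb(\me_0)+\bb(\me_\infty)=\ell$;
\item[\sf (iii)] $\esi=\ell-\rk\me_0-\rk\me_\infty=\nu(\me_0)+\nu(\me_\infty)$.
\end{itemize}
\end{prop}
\begin{proof}
Part {\sf (i)} follows from Theorem~\ref{thm:lst}. By \eqref{eq:borel}, we have $\bb(\me_0)=\dim\h-\nu(\g)$ and $\bb(\me_\infty)=\dim\rr-\nu(\g)$. The sum of these numbers is $\dim\g-2\nu(\g)=\ell$. Part {\sf (iii)} follows from {\sf (i)} and {\sf (ii)}.
\end{proof}

Three simple observations are used throughout:
\begin{itemize}
\item exchanging $\h$ and $\rr$ exchanges the two entries of the type;
\item a direct sum of non-degenerate splittings is non-degenerate, and the types add up;
\item any splitting $\te=\te_0\oplus\te_\infty$ of the Lie algebra of a torus is non-degenerate, of type $(\te_0,\te_\infty)$.
\end{itemize}

\subsection{Multiplicity-free subalgebras}
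Let $\ef\subset\ka$ be reductive Lie algebras, with connected groups $F\subset K$. A Borel subalgebra of $\ef$ is spherical in $\ka$ if and only if the diagonal copy of $\ef$ is spherical in $\ef\dotplus\ka$. By \cite{vk}, this happens exactly when every simple $K$-module is multiplicity free as an $F$-module. Therefore Kr\"amer's classification can be stated as follows.

\begin{thm}[\cite{kr76}] \label{thm:kr}
Let $\ka$ be simple and $\ef\subset\ka$ a reductive subalgebra. A Borel subalgebra of\/ $\ef$ is spherical in $\ka$ if and only if the pair $(\ka,\ef)$ is isomorphic to one of
\[
  {\sf (a)}\ \ (\ka,\ka);\qquad
  {\sf (b)}\ \ (\gt{sl}_n,\gt{gl}_{n-1}),\ n\ge2;\qquad
  {\sf (c)}\ \ (\gt{so}_n,\gt{so}_{n-1}),\ n\ge5 .
\]
\end{thm}

Note that $\bb(\ef)=\nu(\ka)$ in cases {\sf (b)} and {\sf (c)}.

\section{Gelfand--Tsetlin splittings}
\label{sect:GT}

In this section, we construct non-degenerate splittings of types $(\gt{sl}_n,0)$ and $(\gt{so}_n,0)$.

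\begin{df}
An inclusion $\ef\subset\ka$ of reductive Lie algebras is {\it tight\/} if $\ka=\be_\ef\oplus\be_\ka$ for some Borel subalgebras $\be_\ef\subset\ef$ and $\be_\ka\subset\ka$. A chain $\g_1\subset\dots\subset\g_n$ is {\it tight\/} if $\g_1$ is the Lie algebra of a torus and each inclusion $\g_k\subset\g_{k+1}$ is tight.
\end{df}

\begin{lm} \label{lm:tight}
The following inclusions are tight:
\begin{itemize}
\item[\sf (i)] $\gt{gl}_k\subset\gt{gl}_{k+1}$, where $x\mapsto\diag(x,0)$;
\item[\sf (ii)] $\gt{gl}_k\subset\gt{sl}_{k+1}$, where $x\mapsto\diag(x,-\mathrm{tr}\,x)$;
\item[\sf (iii)] $\gt{so}_k\subset\gt{so}_{k+1}$, where $k\ge2$.
\end{itemize}
\end{lm}
\begin{proof}
In all three cases, $\bb(\ef)+\bb(\ka)=\dim\ka$. Hence it suffices to arrange either $\be_\ef\cap\be_\ka=0$ or $\be_\ef+\be_\ka=\ka$.

{\sf (i), (ii)} Let $e_1,\dots,e_{k+1}$ be the standard basis and $v=e_1+\dots+e_{k+1}$. Let $\be_\ef$ consist of the upper triangular matrices in $\ef$, and let $\be_\ka$ be the stabiliser of the flag
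\[
  \langle v\rangle\subset\langle v,e_k\rangle\subset\langle v,e_k,e_{k-1}\rangle\subset\cdots .
\]
Take $y\in\be_\ef\cap\be_\ka$. For $i\le k$, it preserves the line $\langle e_1,\dots,e_i\rangle\cap\langle v,e_k,\dots,e_i\rangle=\langle e_i\rangle$. It also preserves $\langle e_{k+1}\rangle$, because $y\in\ef$. Thus $y$ is a diagonal matrix with the eigenvector $v$, hence a scalar matrix. The only scalar matrix in $\ef$ is $0$.

{\sf (iii)} The classical branching rule for $\gt{so}_k\subset\gt{so}_{k+1}$ is multiplicity free. Hence $\be_\ef$ is spherical in $\ka$.
\end{proof}

Given a tight chain $\g_1\subset\dots\subset\g_n$, form the {\bf external} direct sum
\[
  \g=\g_1\dotplus\g_2\dotplus\dots\dotplus\g_n .
\]
For $x\in\g_k$, let $x^{(k)}$ denote the copy of $x$ in the $k$-th summand. Consider the subalgebras
\[
  \de_k=\{x^{(k)}+x^{(k+1)}\mid x\in\g_k\}\ \ (1\le k<n),\qquad \de_n=\{x^{(n)}\mid x\in\g_n\},
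\]
and set
\begin{equation} \label{eq:GT}
  \h=\de_n+\de_{n-2}+\de_{n-4}+\cdots,\qquad \rr=\de_{n-1}+\de_{n-3}+\cdots .
\end{equation}

\begin{thm} \label{thm:GT}
Formula \eqref{eq:GT} defines a non-degenerate splitting of\/ $\g$ into two reductive subalgebras. Its type is $(\g_n,0)$, and its excess is $\nu(\g_n)$.
\end{thm}
\begin{proof}
Modulo the summands with indices greater than $k$, the space $\de_k$ coincides with the $k$-th summand. Hence $\g=\de_1\oplus\dots\oplus\de_n$. If $|j-k|\ge2$, then $\de_j$ and $\de_k$ involve disjoint sets of summands and therefore commute. Thus $\h$ and $\rr$ are complementary reductive subalgebras.

The pair $(\g,\h)$ is the direct sum of
\begin{itemize}
\item the pair $(\g_n,\g_n)$;
\item the pairs $(\g_k\dotplus\g_{k+1},\de_k)$ with $k=n-2,n-4,\dots$ and $k\ge1$;
\item the pair $(\g_1,0)$, if $n$ is even.
\end{itemize}
Likewise, $(\g,\rr)$ is the direct sum of the pairs $(\g_k\dotplus\g_{k+1},\de_k)$ with $k=n-1,n-3,\dots$, together with $(\g_1,0)$ if $n$ is odd.

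For a fixed $k<n$, choose Borel subalgebras $\be'\subset\g_k$ and $\be''\subset\g_{k+1}$ with $\be'\oplus\be''=\g_{k+1}$. The Borel subalgebra $\be'\dotplus\be''$ of $\g_k\dotplus\g_{k+1}$ meets $\de_k$ trivially. Its dimension is $\dim\g_{k+1}$, which is the codimension of $\de_k$. Hence $\de_k$ is spherical in $\g_k\dotplus\g_{k+1}$ and $\me(\de_k)=0$. The same holds for $0\subset\g_1$, since $\g_1$ is abelian. The pair $(\g_n,\g_n)$ contributes the stabiliser $\g_n$.

Consequently, $\h$ and $\rr$ are spherical, $\me(\h)\simeq\g_n$, and $\me(\rr)=0$. The excess is given by Proposition~\ref{prop:count}{\sf (iii)}.
\end{proof}

We call \eqref{eq:GT} a {\it Gelfand--Tsetlin splitting}. For $n\ge2$, the chain $\gt{gl}_1\subset\dots\subset\gt{gl}_{n-1}\subset\gt{sl}_n$ yields a splitting of type $(\gt{sl}_n,0)$ of the Lie algebra
\begin{equation} \label{eq:cn}
  \ce_n:=\gt{gl}_1\dotplus\dots\dotplus\gt{gl}_{n-1}\dotplus\gt{sl}_n\ \simeq\ \gt{gl}_2\dotplus\gt{gl}_3\dotplus\dots\dotplus\gt{gl}_n .
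\end{equation}
Here $\rk\ce_n=\binom{n+1}{2}-1=\bb(\gt{sl}_n)$ and $\esi=\binom n2$. In the same way, the chain $\gt{so}_2\subset\dots\subset\gt{so}_n$ yields a splitting of type $(\gt{so}_n,0)$.

In spite of their large excess, these splittings give polynomial Poisson-commutative algebras. For any splitting, $\gS(\g)=\gS(\h)\otimes\gS(\rr)$ is bi-graded. Let $\gZ_\times$ be the subalgebra generated by the bi-homogeneous components of the elements of $\gS(\g)^\g$. By \cite[Sect.\,3]{horo}, it is Poisson commutative, and $\trdeg\gZ_\times=\bb(\g)$ if the splitting is non-degenerate.

\begin{prop} \label{prop:Z}
For a Gelfand--Tsetlin splitting, $\gZ_\times$ is a polynomial ring. It is freely generated by the nonzero bi-homogeneous components of homogeneous basic invariants of the summands $\g_1,\dots,\g_n$.
\end{prop}
\begin{proof}
These components generate $\gZ_\times$. A basic invariant of degree $d$ has at most $d+1$ components, and the degrees of the basic invariants of $\g_k$ add up to $\bb(\g_k)$. The invariants of the last summand lie in $\gS(\h)$, so each has only one component. The number of generators is therefore at most
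\[
  \rk\g_n+\sum_{k<n}\bigl(\bb(\g_k)+\rk\g_k\bigr)=\ell+\sum_{k<n}\bb(\g_k).
\]
By Theorem~\ref{thm:GT} and Proposition~\ref{prop:count}{\sf (ii)}, we have $\ell=\bb(\g_n)$. Hence this bound equals $\bb(\g)=\trdeg\gZ_\times$, and the generators are algebraically independent.
\end{proof}

\begin{ex}
Take $\g_k=\gt{gl}_k$. Let $X_k$ be the $k\times k$ matrix whose entries are the matrix units of the $k$-th summand, and let $[X]_k$ denote the upper left $k\times k$ corner of a matrix $X$. Set $Z_k=\sum_{j\ge k}[X_j]_k$ and $Z_{n+1}=0$. The entries of $Z_k$ lie in $\h$ if $n-k$ is even and in $\rr$ otherwise. Since $X_k=Z_k-[Z_{k+1}]_k$, the free generators of $\gZ_\times$ are the non-constant coefficients of the polynomials
\[
  \det\bigl(uI_k+Z_k-t\,[Z_{k+1}]_k\bigr)\in\gS(\g)[u,t],\qquad k=1,\dots,n .
\]
Setting $X_1=\dots=X_{n-1}=0$ maps $\gZ_\times$ onto the Gelfand--Tsetlin subalgebra of $\gS(\gt{gl}_n)$.
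\end{ex}

\section{Parabolic induction and splittings of simple Lie algebras}
\label{sect:simple}

We now transfer the Gelfand--Tsetlin splittings to simple Lie algebras. Let $\g'\oplus\n$ and $\g'\oplus\n^-$ be opposite parabolic subalgebras of $\g$ with the common Levi subalgebra $\g'$. A splitting $\g'=\h'\oplus\rr'$ {\it induces\/} the splitting of $\g$ with
\[
  \h=\h'\oplus\n,\qquad \rr=\rr'\oplus\n^- .
\]

\begin{lm} \label{lm:ind}
If the splitting of\/ $\g'$ is non-degenerate, then the induced splitting is non-degenerate and has the same type.
\end{lm}
\begin{proof}
By symmetry, it suffices to consider $\h$. We use capital letters for the connected groups. Choose a Borel subalgebra $\be'\subset\g'$ with $\be'+\h'=\g'$. Then $\be=\be'\oplus\n^-$ is a Borel subalgebra of $\g$ and $\be+\h=\g$. Moreover,
\[
  BH=N^-(B'H')N\ \subset\ N^-G'N\simeq N^-\times G'\times N .
\]
Let $P\subset G$ and $P'\subset G'$ be the left stabilisers of $BH$ and $B'H'$. The image of $BH$ in $G/G'N$ is the big cell, whose stabiliser is $G'N^-$. Hence $N^-\subset P\subset G'N^-$, and the displayed formula shows that $P\cap G'=P'$. Therefore
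\[
  \me(\h)=(\p'\oplus\n^-)\cap(\h'\oplus\n)=\p'\cap\h'=\me(\h'). \qedhere
\]
\end{proof}

\begin{cl} \label{cl:fail}
A reductive Lie algebra $\g$ has a non-degenerate splitting with $s_0+s_\infty>\ell$ if and only if\/ $\g$ is neither abelian nor isomorphic to $\gt{sl}_2$.
\end{cl}
\begin{proof}
If $\esi>0$, then one entry of the type is non-abelian by Proposition~\ref{prop:count}{\sf (iii)}. Hence $\g$ is non-abelian, and $\ell\ge2$ by Proposition~\ref{prop:count}{\sf (ii)}.

Conversely, a non-abelian $\g$ with $\ell\ge2$ has a Levi subalgebra isomorphic to $\ce_2\dotplus\te$, where $\te$ is the Lie algebra of a torus of dimension $\ell-2$. By Theorem~\ref{thm:GT}, this subalgebra has a non-degenerate splitting of type $(\gt{sl}_2,\te)$. The induced splitting of $\g$ has $\esi=1$.
\end{proof}

\begin{ex} \label{ex:sl3}
The smallest simple case can be checked by hand. In $\g=\gt{sl}_3$, take
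\[
  \h=\left\{\begin{pmatrix} a&*&*\\ *&-a&*\\ 0&0&0\end{pmatrix}\right\},\qquad
  \rr=\left\{\begin{pmatrix} c&0&0\\ 0&-2c&0\\ *&*&c\end{pmatrix}\right\}.
\]
These are complementary subalgebras. The first is spherical, since it contains the strictly upper triangular matrices. The second is complementary to the stabiliser of the flag $\langle e_1+e_2\rangle\subset\langle e_1,e_2\rangle$, so it is spherical, too.

The space $\h^\perp$ contains $\diag(1,1,-2)$. Hence $\mathrm{tr}\,x^2$ is a non-constant $H$-invariant on it and $s_0\ge1$. Also, $s_\infty\ge\dim\rr^\perp-\dim\rr=2$. Thus $s_0+s_\infty\ge3>\ell$. The type of this splitting is $(\gt{sl}_2,0)$.

Note that $\h$ is the stabiliser of $e_3^*$, while $\rr$ is the stabiliser of the pair of tensors $(e_3\otimes e_1^*,\ e_1^*\otimes e_1^*\otimes e_2^*)$. Hence both $G/H$ and $G/R$ are quasi-affine. The equality $s_0+s_\infty=\ell$ in the quasi-affine case, announced without proof in \cite[Sect.\,3.2]{horo}, therefore needs an additional hypothesis.
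\end{ex}

\begin{thm} \label{thm:simple}
Let $\g$ be a simple Lie algebra of rank $\ell$.
\begin{itemize}
\item[\sf (i)] Let $\me_0$ and $\me_\infty$ be reductive Lie algebras all of whose simple ideals are of type $\mathsf A$. Then $\g$ has a non-degenerate splitting of type $(\me_0,\me_\infty)$ if and only if
\[
  \bb(\me_0)+\bb(\me_\infty)=\ell .
\]
\item[\sf (ii)] If\/ $\g$ is $\gt{sl}_{\ell+1}$ or exceptional, then every non-degenerate splitting of\/ $\g$ has one of the types described in\/ {\sf (i)}.
\end{itemize}
\end{thm}
\begin{proof}
{\sf (i)} The condition is necessary by Proposition~\ref{prop:count}{\sf (ii)}. Suppose that it holds, and write
\[
  \me_0=\te_0\dotplus\gt{sl}_{n_1}\dotplus\dots\dotplus\gt{sl}_{n_p},\qquad
  \me_\infty=\te_\infty\dotplus\gt{sl}_{n_{p+1}}\dotplus\dots\dotplus\gt{sl}_{n_q},
\]
where $\te_0,\te_\infty$ are the centres and $n_i\ge2$. Set
\[
  \g'=\te_0\dotplus\te_\infty\dotplus\ce_{n_1}\dotplus\dots\dotplus\ce_{n_q}.
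\]
Take the direct sum of the splitting $\te_0\oplus\te_\infty$ and the Gelfand--Tsetlin splittings of the $\ce_{n_i}$, with the two subalgebras exchanged for $i>p$. This is a non-degenerate splitting of $\g'$ of type $(\me_0,\me_\infty)$. By Lemma~\ref{lm:ind}, it remains to realise $\g'$ as a Levi subalgebra of $\g$.

We have $\rk\g'=\bb(\me_0)+\bb(\me_\infty)=\ell$. By \eqref{eq:cn},
\[
  \g'\simeq\gt{gl}_{k_1}\dotplus\dots\dotplus\gt{gl}_{k_r}\quad\text{with}\quad k_1+\dots+k_r=\ell ,
\]
so $\g'$ is a Levi subalgebra of $\gt{gl}_\ell$.

\textbullet\ If $\g\ne\GR{F}{4}$, then the Dynkin diagram of $\g$ has a subdiagram $\GR{A}{\ell-1}$. Hence $\gt{gl}_\ell$ is a Levi subalgebra of $\g$, and so is $\g'$.

\textbullet\ If $\g=\GR{F}{4}$, then all $n_i$ equal $2$, because $\bb(\gt{sl}_3)=5>4$. Hence $\g'$ is a Levi subalgebra of $\gt{gl}_2\dotplus\gt{gl}_2$. The latter is the Levi subalgebra of $\g$ given by two non-adjacent nodes.

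{\sf (ii)} A simple ideal $\ka$ of $\me_0$ or $\me_\infty$ corresponds to a connected subdiagram of the Dynkin diagram of $\g$, and $\bb(\ka)\le\ell$. For $\gt{sl}_{\ell+1}$, all such subdiagrams are of type $\mathsf A$. If $\g$ is exceptional and $\ka$ is not of type $\mathsf A$, then
\[
  \bb(\ka)\ge\bb(\GR{D}{4})=16 \ \text{ for } \GR{E}{\ell},\qquad
  \bb(\ka)\ge\bb(\GR{B}{2})=6 \ \text{ for } \GR{F}{4},\qquad
  \bb(\ka)=8 \ \text{ for } \GR{G}{2}.
\]
In each case $\bb(\ka)>\ell$, a contradiction.
\end{proof}

Together with Proposition~\ref{prop:count}{\sf (i)}, this gives all possible pairs $(s_0,s_\infty)$ for $\gt{sl}_{\ell+1}$ and for the exceptional algebras. Let $\esi_{\max}(\g)$ be the largest excess of a non-degenerate splitting of $\g$, and set
\[
  a(\ell)=\max\Bigl\{\sum_i\tbinom{n_i}{2}\ \Big|\ n_i\ge2,\ \ \sum_i\bigl(\tbinom{n_i+1}{2}-1\bigr)\le\ell\Bigr\}.
\]

\begin{cl} \label{cl:max}
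Let $\g$ be simple, of rank $\ell\ge2$. Then
\[
  \ell-3\sqrt\ell<a(\ell)\le\esi_{\max}(\g)\quad\text{and}\quad \esi_{\max}(\g)+\sqrt{\esi_{\max}(\g)}\le\ell .
\]
If\/ $\g$ is $\gt{sl}_{\ell+1}$ or exceptional, then $\esi_{\max}(\g)=a(\ell)$. In particular, $\esi_{\max}$ equals $1,2,3,4,4$ for $\GR{G}{2},\GR{F}{4},\GR{E}{6},\GR{E}{7},\GR{E}{8}$, respectively.
\end{cl}
\begin{proof}
Any collection $(n_i)$ allowed in the definition of $a(\ell)$ can be completed by a torus to a pair as in Theorem~\ref{thm:simple}{\sf (i)}. The excess of the corresponding splitting is $\sum_i\binom{n_i}2$. Hence $\esi_{\max}(\g)\ge a(\ell)$, with equality in the cases of Theorem~\ref{thm:simple}{\sf (ii)}.

Let $n\ge2$ be maximal with $\binom{n+1}2-1\le\ell$. Then $n^2\le2\ell$ and $\binom{n+2}{2}\ge\ell+2$. Therefore
\[
  a(\ell)\ge\tbinom n2=\tbinom{n+2}2-2n-1\ge\ell+1-2\sqrt{2\ell}>\ell-3\sqrt\ell .
\]
Finally, let $(\me_0,\me_\infty)$ be the type of any non-degenerate splitting of $\g$. All simple ideals of $\me_0$ and $\me_\infty$ are classical, by Theorem~\ref{thm:lst} if $\g$ is classical and by Theorem~\ref{thm:simple}{\sf (ii)} otherwise. A classical simple Lie algebra of rank $r$ has at most $r^2$ positive roots. Hence Proposition~\ref{prop:count}{\sf (iii)} yields $\esi\le(\rk\me_0+\rk\me_\infty)^2=(\ell-\esi)^2$.
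\end{proof}

\section{Splittings into two reductive subalgebras}
\label{sect:red}

A splitting is said to be {\it reductive\/} if both $\h$ and $\rr$ are reductive. In this section, we show that the non-degenerate reductive splittings are all built in much the same way as those of Section~\ref{sect:GT}.

\begin{df}
Let $\g'=\h'\oplus\rr'$ be a splitting, $\ka$ a simple Lie algebra, and $\vp:\rr'\to\ka$ a homomorphism. The {\it extension\/} of this splitting by $(\ka,\vp)$ is given by
\[
  \g=\g'\dotplus\ka,\qquad \h=\h'\dotplus\ka,\qquad \rr=\{(x,\vp(x))\mid x\in\rr'\}.
\]
The extension is {\it admissible\/} if the splitting of $\g'$ is non-degenerate and $\bigl(\ka,\vp(\me(\rr'))\bigr)$ is one of the pairs {\sf (a)}, {\sf (b)}, {\sf (c)} of Theorem~\ref{thm:kr}.
\end{df}

An extension is again a splitting. It is reductive if and only if the initial splitting is.

\begin{lm} \label{lm:ext}
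An extension is non-degenerate if and only if it is admissible.
\end{lm}
\begin{proof}
Clearly, $\h$ is spherical in $\g$ if and only if $\h'$ is spherical in $\g'$. Any Borel subalgebra of $\g$ has the form $\be=\be'\dotplus\be_\ka$. The projection of $\be+\rr$ to $\g'$ is $\be'+\rr'$, and its intersection with $\ka$ is $\vp(\be'\cap\rr')+\be_\ka$. Hence
\begin{equation} \label{eq:ext}
  \be+\rr=\g\quad\Longleftrightarrow\quad \be'+\rr'=\g'\ \text{ and }\ \vp(\be'\cap\rr')+\be_\ka=\ka .
\end{equation}
If $\be'+\rr'=\g'$, then $\vp(\be'\cap\rr')$ is a Borel subalgebra of $\vp(\me(\rr'))$ by \eqref{eq:borel}. It remains to apply Theorem~\ref{thm:kr}.
\end{proof}

For the converse direction, we need Koszul's theorem \cite{koszul}: {\it if\/ $\g=\h\oplus\rr$ is a reductive splitting, then $\g\simeq\h\dotplus\rr$ as Lie algebras.} It has the following consequence, in which sphericity plays no role.

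\begin{lm} \label{lm:ideal}
If\/ $\g=\h\oplus\rr$ is a reductive splitting and $\g$ is not abelian, then $\h$ or $\rr$ contains a simple ideal of\/ $\g$.
\end{lm}
\begin{proof}
Let $\ka$ be a simple ideal of $\g$ of maximal dimension, and let $\ka_1,\dots,\ka_m$ be all the simple ideals of $\g$ isomorphic to $\ka$. By Koszul's theorem, $\h$ and $\rr$ together have exactly $m$ simple ideals isomorphic to $\ka$, say $\ef_1,\dots,\ef_m$.

The projection of $\ef_j$ to a simple ideal of $\g$ is zero or injective. In the latter case it is an isomorphism, by the maximality of $\dim\ka$. Hence there is a set $I_j\subset\{1,\dots,m\}$ such that $\ef_j\subset\sum_{i\in I_j}\ka_i$ and $\ef_j$ projects isomorphically onto each $\ka_i$ with $i\in I_j$. Distinct simple ideals of $\h$ commute, so their sets $I_j$ are disjoint. The same holds for $\rr$. Thus each index lies in at most two of the sets $I_j$, and $\sum_j\#I_j\le2m$.

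If $\#I_j=1$ for some $j$, then $\ef_j$ is an ideal of $\g$ and we are done. Otherwise $\#I_j=2$ for all $j$, and each index lies in exactly one set coming from $\h$ and exactly one set coming from $\rr$. Regard the $I_j$ as the edges of a multigraph on $\{1,\dots,m\}$. It is a disjoint union of cycles whose edges come alternately from $\h$ and from $\rr$.

Choose one such cycle, with vertices $i_1,\dots,i_{2r}$. Each of its edges is the graph of an isomorphism between two consecutive ideals $\ka_i$. Going once around the cycle gives an automorphism $\theta$ of $\ka_{i_1}$. The semisimple part of $\theta$ has a nonzero fixed subspace \cite{bm}, and the unipotent part has a nonzero fixed vector $x_1$ in that subspace. Transporting $x_1$ along the cycle, we obtain elements $x_a\in\ka_{i_a}$ such that the sum of any two cyclically consecutive ones lies in the corresponding $\ef_j$. Grouping the terms of $x_1+\dots+x_{2r}$ into consecutive pairs in the two possible ways shows that this nonzero element lies in $\h\cap\rr$. This is a contradiction.
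\end{proof}

For a subalgebra $\h\subset\g$, let $\gt i(\h)$ be the sum of the simple ideals of $\g$ contained in $\h$.

\begin{thm} \label{thm:red}
The non-degenerate reductive splittings are exactly those obtained from a splitting of the Lie algebra of a torus by a sequence of admissible extensions and exchanges of the two subalgebras. For any such splitting $\g=\h\oplus\rr$,
\begin{itemize}
\item[\sf (i)] the derived algebras of\/ $\me(\h)$ and $\me(\rr)$ are $\gt i(\h)$ and $\gt i(\rr)$;
\item[\sf (ii)] $\esi=\nu(\gt i(\h))+\nu(\gt i(\rr))$, and $\esi>0$ unless $\g$ is abelian;
\item[\sf (iii)] every simple ideal of\/ $\g$ is isomorphic to some $\gt{sl}_n$ or $\gt{so}_n$;
\item[\sf (iv)] if\/ $\g\ne0$, then the centre of\/ $\g$ is nonzero.
\end{itemize}
\end{thm}
\begin{proof}
By Lemma~\ref{lm:ext}, every splitting obtained in this way is non-degenerate, and it is reductive. Conversely, consider a non-degenerate reductive splitting of a non-abelian $\g$. By Lemma~\ref{lm:ideal}, we may assume after an exchange that $\g=\g'\dotplus\ka$, where $\ka\subset\h$ is simple. Then $\h=\h'\dotplus\ka$ with $\h'=\h\cap\g'$. Since $\rr\cap\ka=0$, the subalgebra $\rr$ is the graph of a homomorphism $\vp:\rr'\to\ka$, where $\rr'$ is the projection of $\rr$ to $\g'$. Thus our splitting is an extension of the reductive splitting $\g'=\h'\oplus\rr'$. This extension is admissible by Lemma~\ref{lm:ext}, and induction on $\dim\g$ proves the first assertion.

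We keep this notation and prove the remaining assertions by the same induction.

{\sf (i)} The ideal $\gt i(\h)$ acts trivially on $G/H$ and hence lies in $\me(\h)$. By \eqref{eq:borel}, it suffices to show that if $\be+\h=\g$, then every nilpotent element of $\be\cap\h$ lies in $\gt i(\h)$, and likewise for $\rr$. For $\h=\h'\dotplus\ka$, this is immediate from the induction hypothesis.

Suppose that $\be+\rr=\g$, where $\be=\be'\dotplus\be_\ka$, and let $(x,\vp(x))\in\be\cap\rr$ be nilpotent. Then $x$ is a nilpotent element of $\be'\cap\rr'$, so $x\in\gt i(\rr')$ by induction. Set $\ef=\vp(\me(\rr'))$ and $\be_\ef=\vp(\be'\cap\rr')$. By \eqref{eq:ext}, we have $\be_\ef+\be_\ka=\ka$. In case {\sf (a)}, the intersection $\be_\ef\cap\be_\ka$ is a Cartan subalgebra. In cases {\sf (b)} and {\sf (c)} it is zero, because $\bb(\ef)=\nu(\ka)$. Since $\vp(x)$ is a nilpotent element of this intersection, $\vp(x)=0$. Now $\gt i(\rr')\cap\ker\vp$ is an ideal of $\gt i(\rr')$, hence a sum of simple ideals of $\g$, and it lies in $\rr$. Thus $(x,\vp(x))\in\gt i(\rr)$.

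{\sf (ii)} This follows from {\sf (i)}, Proposition~\ref{prop:count}{\sf (iii)}, and Lemma~\ref{lm:ideal}.

{\sf (iii)} In cases {\sf (b)} and {\sf (c)}, the new ideal $\ka$ has the required form. In case {\sf (a)}, it is isomorphic to a simple ideal of $\me(\rr')$, which is a simple ideal of $\g'$ by {\sf (i)}.

{\sf (iv)} The centre of $\g$ is the algebra with which the sequence starts. The zero Lie algebra has no admissible extensions, since $\ef\ne0$ in Theorem~\ref{thm:kr}.
\end{proof}

\begin{cl}
A pair $(\me_0,\me_\infty)$ of reductive Lie algebras is the type of a non-degenerate reductive splitting of some $\g$ if and only if all simple ideals of\/ $\me_0$ and $\me_\infty$ are special linear or orthogonal.
\end{cl}
\begin{proof}
The condition is necessary by Theorem~\ref{thm:red}{\sf (i),\,(iii)}. For the converse, take a direct sum of a splitting of a torus and Gelfand--Tsetlin splittings, as in the proof of Theorem~\ref{thm:simple}.
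\end{proof}

\begin{ex} \label{ex:B6}
Theorem~\ref{thm:simple}{\sf (ii)} does not extend to all simple Lie algebras. Start with the splitting of $\g'=\ce_2\dotplus\ce_2$ of type $(0,\gt{sl}_2\dotplus\gt{sl}_2)$. Here $\rr'=\me(\rr')\simeq\gt{so}_4$. The inclusion $\gt{so}_4\subset\gt{so}_5$ defines an admissible extension. This is a splitting of $\gt{gl}_2\dotplus\gt{gl}_2\dotplus\gt{so}_5$ with $\me(\h)=\gt{so}_5$, and then $\me(\rr)=0$ by Proposition~\ref{prop:count}{\sf (ii)}.

The algebra $\gt{gl}_2\dotplus\gt{gl}_2\dotplus\gt{so}_5$ is a Levi subalgebra of both $\gt{so}_{13}$ and $\gt{sp}_{12}$. Hence both have a non-degenerate splitting of type $(\gt{so}_5,0)$. Its excess is $4$, whereas $a(6)=3$. Since $4+\sqrt4=6$, the upper bound in Corollary~\ref{cl:max} is attained here.
\end{ex}

\begin{rmk} \label{rmk:open}
Two questions remain open. First, we do not know which simple ideals other than those of type $\mathsf A$ can occur in the types for $\GR{B}{\ell}$, $\GR{C}{\ell}$, and $\GR{D}{\ell}$ in general. For these series, Corollary~\ref{cl:max} determines $\esi_{\max}$ up to an error $O(\sqrt\ell)$. Second, we do not know whether $\me(\h)$ can have an ideal that is exceptional or isomorphic to $\gt{sp}_{2n}$, $n\ge3$, if the splitting is not reductive.
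\end{rmk}

\end{document}
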